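\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\He}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{riesz}[theorem]{Riesz distributions}
\newtheorem{continued}[theorem]{The continued convolution}
\newtheorem{ball}[theorem]{Holomorphic functions on matrix balls}
\newtheorem{expconvex}[theorem]{Exponentially convex functions}
\numberwithin{equation}{section}

\begin{document}

\title{Heisenberg convolutions and product formulas for multivariate
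Laguerre functions below the index $2q-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By interpolating orbit convolutions of the Heisenberg groups
$M_{p,q}(\C)\times\R$, Voit obtained hypergroups on $\Pi_q\times\R$ and
$\Xi_q\times\R$ for real $p\ge 2q-1$. Here $\Pi_q$ is the cone of positive
semidefinite matrices and $\Xi_q$ is a Weyl chamber of type $B$. For all
$q\ge2$ we extend both series, and the product formula for multivariate
Laguerre functions, to $p\ge 2q-2$, with explicit positive weights. The
condition $p\ge q$ is necessary, so the new range is optimal for $q=2$.

For $q\ge4$ the series on $\Pi_q\times\R$ does not extend to all $p\ge q$:
positivity fails at every noninteger $p<q+\lfloor (q-1)/3\rfloor$. For the
quotients by the center, which are R\"osler's Bessel hypergroups, we lower the
bound $2q-1$ to $q+\frac12\lfloor 2(q-1)/3\rfloor$. This gives new cases of the
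conjectured positive product formula for Bessel functions of Dunkl type.
\end{abstract}

\section{Introduction}

Let $p\ge q\ge1$ be integers and $M_{p,q}$ the space of complex $p\times q$
matrices. The multiplication $(x,a)(y,b)=(x+y,a+b-\Im\tr(x^*y))$ turns
$M_{p,q}\times\R$ into a Heisenberg group. Its orbits under $U_p$ and under
$U_p\times U_q$ are parametrized by $\Pi_q\times\R$ and $\Xi_q\times\R$, where
$\Pi_q$ is the cone of positive semidefinite $q\times q$ matrices and
$\Xi_q=\{\xi\in\R^q:\xi_1\ge\dots\ge\xi_q\ge0\}$. For $p\ge2q$, Voit \cite{V}
found that the orbit convolution on $\Pi_q\times\R$ is
\begin{align}\label{old}
(\delta_{(r,a)}*_{p,q}\delta_{(s,b)})(f)=\kappa_{p,q}\int_{B_q}
&f\bigl(\sqrt{r^2+s^2+rws+(rws)^*},\,a+b-\Im\tr(rws)\bigr)\notag\\
&\cdot\Delta(I_q-w^*w)^{p-2q}\,dw .
\end{align}
Here $B_q=\{w\in M_{q,q}:w^*w<I_q\}$, $\Delta$ is the determinant, and
$\kappa_{p,q}$ normalizes the mass to $1$. He proved that \eqref{old} defines a
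hypergroup (see \cite{BH}, \cite{J}) for every real $p>2q-1$ and in the limit
$p=2q-1$. From this he derived commutative hypergroups on $\Xi_q\times\R$ and a
product formula for multivariate Laguerre functions. The case $q=1$ goes back
to Koornwinder \cite{Ko}, and the method is that of R\"osler \cite{R} for Bessel
convolutions on $\Pi_q$, where the same bound $2q-1$ occurs. We know of no
extension of these series to an interval below $2q-1$ for $q\ge2$.

There is a canonical candidate for such an extension. If $f(t,c)$ is a
polynomial in $c$ and the entries of $t^2$, then \eqref{old} is a rational
function of $p$ without poles in $]q-1,\infty[$. We call a real $p>q-1$
\emph{admissible} (for $q$) if, for all $(r,a)$ and $(s,b)$, the values of these
rational functions at $p$ are the moments of a compactly supported positive
measure. The integers $p\ge q$ and the reals $p\ge2q-1$ are admissible.

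Two guesses about the admissible set suggest themselves. By Gindikin's theorem
\cite[Ch.~VII]{FK}, the continuation of the measure on $B_q$ in \eqref{old} is
not positive at any other $p>q-1$, so there might be no further admissible
values. Gaps of this kind do occur in Sonine formulas on matrix cones
\cite{RV2}. On the other hand, one may hope for all real $p\ge q$, as for $q=1$.
We show that the first guess is wrong for all $q\ge2$, and the second for all
$q\ge4$.

Our extension of \cite[Theorem 1.1]{V} is proved in Section 2:

\begin{theorem}\label{main-cone}
Let $q\ge2$. Then every $p\ge2q-2$ is admissible. More precisely, there are
explicit, almost everywhere positive functions $W_{r,s}$ on $B_q$, independent
of $p$, such that for all $p\in\,]2q-2,\infty[$,
\begin{align}\label{new}
(\delta_{(r,a)}*_{p,q}\delta_{(s,b)})(f)=c_{p,q}\int_{B_q}
&f\bigl(\sqrt{r^2+s^2+rws+(rws)^*},\,a+b-\Im\tr(rws)\bigr)\notag\\
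&\cdot W_{r,s}(w)\,\Delta(I_q-w^*w)^{p-2q}\,dw
\end{align}
with a constant $c_{p,q}>0$ defines a hypergroup on $\Pi_q\times\R$. For
$p>2q-1$ it coincides with \eqref{old}. The identity is $(0,0)$, the involution
is $(r,a)\mapsto(r,-a)$, and
$\omega_{p,q}(f)=\int f(\sqrt r,a)\Delta(r)^{p-q}\,dr\,da$ is a left and right
Haar measure.
\end{theorem}

The endpoint $p=2q-2$ is a group case. In Section 3 we find gaps:

\begin{theorem}\label{main-gaps}
No noninteger $p$ with $q<p<q+\lfloor (q-1)/3\rfloor$ is admissible.
\end{theorem}

Dropping the central variable in \eqref{old} gives the Bessel convolution of
\cite{R} over $\C$. For this quotient we get much further in Section 4, down to
an index which exceeds the bound of Theorem \ref{main-gaps} by at most $1/2$:

\begin{theorem}\label{main-bessel}
Let $q\ge2$ and $p_q:=q+\frac12\lfloor 2(q-1)/3\rfloor$. The continued Bessel
convolution on $\Pi_q$ is positive for all $p\ge p_q$, and it defines a
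commutative hypergroup for all $p>p_q$.
\end{theorem}

Section 5 deals with the Weyl chambers. With the multivariate Laguerre
polynomials $L^p_{\bf m}$ of \cite[p.~343]{FK}, put
\[
\varphi^p_{\lambda,\bf m}(\xi,a):=e^{i\lambda a-|\lambda|\,\|\xi\|^2/2}\,
L^p_{\bf m}(|\lambda|\xi^2)/L^p_{\bf m}(0)
\]
for $\lambda\in\R\setminus\{0\}$ and partitions $\bf m$ with at most $q$ parts.
The next result extends \cite[Theorem 1.2]{V}.

\begin{theorem}\label{main-chamber}
{\rm(1)} For $q\ge2$ and $p\ge2q-2$, passing to spectra turns $*_{p,q}$ into a
commutative hypergroup convolution $\circ_{p,q}$ on $\Xi_q\times\R$ with Haar
measure
$\prod_i\xi_i^{2p-2q+1}\prod_{i<j}(\xi_i^2-\xi_j^2)^2\,d\xi\,da$.
All $\varphi^p_{\lambda,\bf m}$ are characters.

{\rm(2)} If $q-1<p<q$, then $p$ is not admissible, and no hypergroup on
$\Xi_q\times\R$ has all $\varphi^p_{\lambda,\bf m}$ as characters.

In particular, for $q=2$ both series exist precisely for $p\ge2$.
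\end{theorem}

Section 6 contains the resulting product formulas. One of them settles new
cases of the conjecture that the Bessel functions of Dunkl theory have a
positive product formula for all nonnegative multiplicities; see \cite{RV1}
for this conjecture and \cite{P} for a recently proved analogue about
real-rooted polynomials. All our questions concern the positivity of linear
images of Riesz distributions, a subject for which we refer to \cite{SS},
\cite{KMS}, \cite{We}.

We do not obtain a full classification for $q\ge3$. On $\Pi_q\times\R$ the
nonintegers between $q+\lfloor(q-1)/3\rfloor$ and $2q-2$ remain undecided. On
$\Xi_q\times\R$, where Theorem \ref{main-gaps} gives no obstruction, the
nonintegers between $q$ and $2q-2$ remain undecided.

\section{Heisenberg convolutions on matrix cones for $p\ge2q-2$}

We first describe the continuation of \eqref{old} in terms of distributions.

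\begin{riesz}
Let $\He_n$ be the space of Hermitian $n\times n$ matrices, $\Pi_n^\circ$ the
interior of $\Pi_n$, and
$\Gamma_n(p):=\pi^{n(n-1)/2}\prod_{i=0}^{n-1}\Gamma(p-i)$, with $\Gamma_0:=1$.
The measures $R^n_p=\Gamma_n(p)^{-1}\Delta(y)^{p-n}dy$ on $\Pi_n^\circ$,
$\Re p>n-1$, extend to an entire family of tempered distributions on $\He_n$
which are supported in $\Pi_n$ and satisfy
\[
\langle R_p^n,e^{-\tr(a\,\cdot)}\rangle=\Delta(a)^{-p}\qquad(a\in\Pi_n^\circ).
\]
For integers $k\ge0$, $R^n_k$ is the image of a multiple of Lebesgue measure on
$M_{n,k}$ under $c\mapsto cc^*$; see \cite[Ch.~VII]{FK}.

We use two sets of block coordinates on $\He_{k+n}$, namely
\begin{equation}\label{blocks}
y=\begin{pmatrix}y_1&z\\ z^*&y'+z^*y_1^{-1}z\end{pmatrix}
=\begin{pmatrix}y_1&\sqrt{y_1}\,w\sqrt{y_2}\\
\sqrt{y_2}\,w^*\sqrt{y_1}&y_2\end{pmatrix}.
\end{equation}
On the open sets $\{y_1>0\}$ and $\{y_1>0,\,y_2>0\}$ respectively, a change of
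variables gives, for large $\Re p$,
\begin{align}
R^{k+n}_p&=\frac{\Delta(y_1)^{p-k-n}}{\pi^{kn}\Gamma_k(p)}\,dy_1\,dz\otimes
R^n_{p-k}(dy'),\label{schur}\\
R^{k+n}_p&=R^k_p(dy_1)\otimes R^n_p(dy_2)\otimes\beta^{k,n}_p(dw).\label{polar}
\end{align}
Here $\beta_p^{k,n}$ is the probability measure on
$\{w\in M_{k,n}:w^*w<I_n\}$ with density proportional to
$\Delta(I_n-w^*w)^{p-k-n}$. By analytic continuation, \eqref{schur} holds for
all $p\in\C$.
\end{riesz}

\begin{continued}\label{cont}
The measure in \eqref{old} is $\beta_p:=\beta_p^{q,q}$, and
\begin{equation}\label{kappa}
\kappa_{p,q}=\pi^{-q^2}\,\Gamma_q(p)/\Gamma_q(p-q).
\end{equation}
Choose $\chi\in C_c^\infty(\Pi_q^\circ\times\Pi_q^\circ)$ with integral $1$.
By \eqref{polar},
\[
\beta_p(F)=\Gamma_q(p)^2\,
\bigl\langle R_p^{2q},\,\chi(y_1,y_2)\Delta(y_1y_2)^{q-p}F(w)\bigr\rangle .
\]
So $\beta_p$ extends holomorphically to $\Re p>q-1$ as a distribution supported
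in $\overline{B_q}$, and \eqref{polar} with $k=n=q$ remains valid. For
$r,s\in\Pi_q$ let $\mu^p_{r,s}$ be the image of $\beta_p$ under the affine map
\[
\Theta_{r,s}(w):=\bigl(r^2+s^2+rws+(rws)^*,\,-\Im\tr(rws)\bigr)
\in\He_q\times\R ,
\]
which sends $\overline{B_q}$ into $\Pi_q\times\R$. In terms of the zonal
polynomials $Z_{\bf m}$ and the Pochhammer symbols
$(p)_{\bf m}=\prod_i(p-i+1)_{m_i}$, the integral representation of the matrix
Bessel function in \cite[Section 3]{R} reads
\begin{equation}\label{moments}
\beta_p\bigl(e^{2\Re\tr(z^*rws)}\bigr)=
\sum_{\bf m}\frac{Z_{\bf m}(z^*r^2zs^2)}{(p)_{\bf m}\,|{\bf m}|!}
\qquad(z\in M_{q,q}).
\end{equation}
Hence the moments of $\mu^p_{r,s}$ are polynomials in $(r^2,s^2)$ with
coefficients rational in $p$. A compactly supported distribution is determined
by its moments. Therefore \emph{$p$ is admissible if and only if all
$\mu^p_{r,s}$ are positive}. In this case we set
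\[
(\delta_{(r,a)}*_{p,q}\delta_{(s,b)})(f):=\int f(\sqrt x,a+b+c)\,
d\mu^p_{r,s}(x,c).
\]
For integers $p\ge q$, the law of the upper left $q\times q$ block of a Haar
distributed element of $U_p$ also satisfies \eqref{moments} by
\cite[Section 3]{R}. Thus we recover the orbit convolution for these $p$.
\end{continued}

The fibers of $\Theta_{r,s}$ have dimension at least $q^2-1$. The following
lemma removes the pole at $p=2q-1$ by an integration by parts inside these
fibers. The point $x_0$ in it is known in optimization as the analytic center.

\begin{lemma}\label{radial}
Let $n\ge3$, and let $P:\R^n\to\He_N$ be an affine map for which
$\Omega:=\{x:P(x)>0\}$ is nonempty and bounded. Then $d:=\Delta\circ P$ has a
unique maximum point $x_0$ in $\Omega$. For $x\in\Omega\setminus\{x_0\}$ put
\begin{equation}\label{weight}
\tau_i(x):=\tr\bigl((P(x)^{-1}P(x_0)-I_N)^i\bigr)\quad(i=1,2),\qquad
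W:=1+\frac{n-1}{\tau_1}-\frac{\tau_2}{\tau_1^2}.
\end{equation}
Then $\tau_1>0$, $W>0$, and
\[
(\gamma+1)\int_\Omega d(x)^\gamma\,dx=\int_\Omega W(x)\,d(x)^\gamma\,dx
\qquad\text{for all }\gamma>0 .
\]
\end{lemma}

\begin{proof}
As $\Omega$ is bounded, $P$ is injective. So $\log d$ is strictly concave on
$\Omega$, and it tends to $-\infty$ at the boundary. This yields $x_0$. After a
translation and a congruence we may assume $x_0=0$ and $P(0)=I_N$.

Let $x\ne0$, and let $\lambda_i>0$ be the eigenvalues of $P(x)$. They are not
all equal to $1$, and $\sum_i(\lambda_i-1)=0$ because $0$ is a critical point
of $d$. With $z_i:=\lambda_i+\lambda_i^{-1}-2\ge0$ we obtain
\[
\tau_1=\sum_i(\lambda_i^{-1}-1)=\sum_iz_i>0,\qquad
\tau_2=\sum_i\frac{z_i}{\lambda_i}<\sum_iz_i(z_i+2)\le\tau_1^2+2\tau_1 .
\]
Hence $W>(n-3)/\tau_1\ge0$.

Along a ray $x=te$ with $\|e\|=1$ we have $t\partial_t\lambda_i=\lambda_i-1$.
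This gives $t\partial_td=-\tau_1d$ and $t\partial_t\tau_1=\tau_1+\tau_2$, and
thus
\[
\partial_t\bigl(t^nd^\gamma/\tau_1\bigr)=t^{n-1}d^\gamma\,(W-1-\gamma).
\]
The function $t^nd^\gamma/\tau_1$ tends to $0$ for $t\to0$, since
$\tau_1\sim ct^2$ with $c>0$ and $n\ge3$. It also tends to $0$ at
$\partial\Omega$, where $d\to0$ and $\tau_1\to\infty$. Integration in polar
coordinates finishes the proof.
\end{proof}

\begin{definition}
Let $q\ge2$, $r,s\in\Pi_q$, and
$P(w):=\bigl(\begin{smallmatrix}I_q&w\\ w^*&I_q\end{smallmatrix}\bigr)$. Then
$B_q=\{P>0\}$ and $\Delta(P(w))=\Delta(I_q-w^*w)$. The fibers of $\Theta_{r,s}$
are parallel affine spaces of some dimension $n\ge q^2-1\ge3$. On each fiber
which meets $B_q$ we define $W_{r,s}$ by \eqref{weight}. The maximum point
depends smoothly on the fiber by the implicit function theorem. So $W_{r,s}$ is
continuous and positive outside a null set of $B_q$.
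\end{definition}

To pass to smaller exponents we use Landau's theorem in the following form. It
results from \cite[Theorem II.5b]{Wi}, applied to the part of the integral where
$u<1$.

\begin{theorem}\label{landau}
Let $\nu$ be a positive measure and $u>0$ a measurable function such that
$G(z)=\int u^z\,d\nu$ is finite for all large real $z$. If $G$ has a holomorphic
extension to $\{\Re z>z_0\}$, then the integral converges absolutely on this
half plane and represents the extension.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main-cone}]
Put $c_{p,q}:=\kappa_{p,q}/(p-2q+1)$. By \eqref{kappa}, this function is
holomorphic and zero-free for $\Re p>2q-2$, and it is positive for real
$p>2q-2$. For $F\in C^\infty(\He_q\times\R)$ and $p>2q$, Lemma \ref{radial} and
Fubini's theorem give
\begin{equation}\label{repr}
c_{p,q}^{-1}\,\mu^p_{r,s}(F)=
\int_{B_q}F(\Theta_{r,s}(w))\,W_{r,s}(w)\,\Delta(I_q-w^*w)^{p-2q}\,dw .
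\end{equation}
For $F=1$ the integrand is positive, so by Theorem \ref{landau} the integral
converges for $\Re p>2q-2$. It then converges there for every $F$, and
\eqref{repr} persists by the identity theorem. Consequently, for $p>2q-2$,
$\mu^p_{r,s}$ is a probability measure with support
$\Theta_{r,s}(\overline{B_q})$, and \eqref{new} holds. The integer $2q-2\ge q$
is admissible by \ref{cont}.

We check the hypergroup axioms for $p>2q-2$. The moments of $\mu^p_{r,s}$ are
continuous in $(r,s)$, and the supports are locally uniformly bounded. Hence the
convolution of point measures is weakly continuous, and it extends to bounded
measures by integration. Let $f(t,c)$ be a polynomial in $(t^2,c)$. By
\ref{cont}, $(\delta_{(r,a)}*_{p,q}\delta_{(s,b)})(f)$ is a polynomial in
$(r^2,a,s^2,b)$ with coefficients rational in $p$. When they are tested on such
$f$, associativity, the neutrality of $(0,0)$ and the rule
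$(\delta_x*\delta_y)^-=\delta_{\bar y}*\delta_{\bar x}$ thus become identities
between rational functions of $p$. They hold for $p>2q-1$ by
\cite[Theorem 1.1]{V}, and therefore for $p>2q-2$. The remaining axioms concern
only the supports of products of point measures, and these are the same as for
$p=2q$.

Finally let $f(t,c)=F(t^2,c)$ with $F\in C_c^\infty(\He_q\times\R)$. In
\[
\int_{\Pi_q\times\R}(\delta_{(r,a)}*_{p,q}\delta_{(\sqrt y,b)})(f)\,
\Delta(y)^{p-q}\,dy\,db
\]
the integrand vanishes outside a compact set which does not depend on $p$, and
by \eqref{repr} it is bounded locally uniformly in $p$. So the integral is
holomorphic for $\Re p>2q-2$. It equals $\omega_{p,q}(f)$ for $p>2q-1$ by
\cite{V}, and hence throughout. Right invariance follows in the same way.
\end{proof}

\section{Gaps in the range of parameters on matrix cones}

In this section we prove Theorem \ref{main-gaps}. The first lemma allows us to
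lower the rank while keeping $p-q$ fixed.

\begin{lemma}\label{reduce}
If $p>q\ge2$ is admissible for $q$, then $p-1$ is admissible for $q-1$.
\end{lemma}

\begin{proof}
Write the first $q-1$ columns of $w$ as $\binom{w'}{y}$ with a row
$y\in\C^{q-1}$. For large $p$ their density under $\beta_p$ is proportional to
$\Delta(I-w'^*w'-y^*y)^{p-2q+1}$. The substitution $w'=v(I-y^*y)^{1/2}$ turns
their law into
\[
\frac{\Gamma(p)}{\pi^{q-1}\Gamma(p-q+1)}(1-\|y\|^2)^{p-q}\,dy\otimes
\beta^{q-1,q-1}_{p-1}(dv).
\]
On $\{\|y\|<1\}$ this identity of distributions extends to $\Re p>q-1$.

Let $r,s\in\Pi_{q-1}^\circ$, $\tilde r:=\diag(r,1)$ and $\tilde s:=\diag(s,0)$.
Both $y$ and $\Theta_{r,s}(w')$ are affine functions of
$\Theta_{\tilde r,\tilde s}(w)$. Thus
$\beta_p\bigl(F(\Theta_{r,s}(w'))\chi(y)\bigr)\ge0$ for smooth $F,\chi\ge0$.
Letting $\chi$ tend to $\delta_0$, we get $\mu^{p-1}_{r,s}(F)\ge0$. Singular
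$r,s$ follow by continuity.
\end{proof}

Write $p=q+\alpha$ and $\alpha=m+\theta$ with an integer $m\ge0$ and
$0<\theta<1$. The hypothesis of Theorem \ref{main-gaps} says that $q\ge3m+4$. By
Lemma \ref{reduce} we may assume equality. We put
\[
j:=m+2,\qquad n:=q-j=j+m .
\]
The contradiction will come from the sign of
\begin{equation}\label{sign}
\Gamma_j(\alpha)=\pi^{j(j-1)/2}\,\Gamma(m+\theta)\cdots\Gamma(\theta)\,
\Gamma(\theta-1)<0 .
\end{equation}

For $N\ge j$, $b\in M_{N,j}$ of rank $j$ and $\gamma\in\C$, let
$T^N_{\gamma,b}$ be the convolution of $R^N_\gamma$ with the image of
$R^j_{N-j-\gamma}$ under $\eta\mapsto b\eta b^*$. This distribution is supported
in $\Pi_N$, is entire in $\gamma$, and has the Laplace transform
\begin{equation}\label{LT}
\Delta(a)^{-\gamma}\,\Delta(b^*ab)^{\gamma+j-N}.
\end{equation}

\begin{lemma}\label{split}
Let $b=\binom{b_1}{b_2}\in M_{q,j}$ with $b_1\in M_{j,j}$, and use the
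coordinates $(y_1,z,y')$ of \eqref{blocks} with $k=j$. On the open set where
$y_1>0$ and $b':=b_2-z^*y_1^{-1}b_1$ has rank $j$,
\[
T^q_{\gamma,b}=\frac{\Delta(y_1)^{\gamma-q}}{\pi^{jn}\Gamma_j(\gamma)}\,
dy_1\,dz\;T^n_{\gamma-j,b'}(dy').
\]
\end{lemma}

\begin{proof}
Both sides are entire in $\gamma$, so let $\gamma$ be large. We claim that
\begin{equation}\label{Tmeasure}
T^N_{\gamma,b}=\frac{\Gamma_{N-j}(N-j)}{\Gamma_{N-j}(\gamma)}\,
\Delta(y+bb^*)^{\gamma+j-N}\,R^N_{N-j}(dy).
\end{equation}
For $g\in GL_N(\C)$, the map $y\mapsto gyg^*$ sends either side to
$|\Delta(g)|^{-2\gamma}$ times the same expression for $gb$. So it suffices to
take $b=\binom{0}{I_j}$. By \eqref{schur} with $k=N-j$, the right side is then
$\pi^{-kj}\Gamma_k(\gamma)^{-1}\Delta(y_1)^{\gamma-N}dy_1dz\otimes\delta_0$.
Its convolution with $R^j_{\gamma-k}$, placed in the lower right corner, is
$R^N_\gamma$, again by \eqref{schur}. As
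$R^j_{\gamma-k}*R^j_{k-\gamma}=\delta_0$, \eqref{Tmeasure} follows.

Now take $N=q$ in \eqref{Tmeasure} and apply \eqref{schur} with $k=j$ to
$R^q_n$. The factor $R^n_m(dy')$ lives on the matrices $y'=cc^*$ with
$c\in M_{n,m}$. For these we have $y+bb^*=CC^*$ with the square matrix
\[
C=\begin{pmatrix}I_j&0\\ z^*y_1^{-1}&I_n\end{pmatrix}
\begin{pmatrix}\sqrt{y_1}&0&b_1\\0&c&b'\end{pmatrix}.
\]
Hence $\Delta(y+bb^*)=\Delta(y_1)\Delta(y'+b'b'^*)$. The lemma now follows from
\eqref{Tmeasure} for $T^n_{\gamma-j,b'}$ and from
$\Gamma_n(\gamma)=\pi^{jm}\Gamma_j(\gamma)\Gamma_m(\gamma-j)$.
\end{proof}

\begin{lemma}\label{vertex}
Let $\mathcal K\subset\Pi_n^\circ$ be compact. There is $\delta_0>0$ with the
following property. For all $S'\in\mathcal K$ and all $b'\in M_{n,j}$ of rank
$j$, the image of $\Delta(S'-y')^\theta\,T^n_{\alpha-j,b'}(dy')$ under the trace
is a positive measure on $]-\infty,\delta_0[$ whose support contains $0$.
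\end{lemma}

\begin{proof}
By \eqref{LT}, each $T^n_{\alpha-j,b'}$ is a positive multiple of a unitary
conjugate of one fixed distribution $T$. The Laplace transform of $T$ is
homogeneous of degree $-m\alpha$ and equals $1$ at $I_n$. After enlarging
$\mathcal K$ it suffices to treat $T$. For $m=0$ we have $T=\delta_0$, and the
claim is clear.

Let $m>0$. Choose $\chi\in C_c^\infty(]0,\infty[)$ with
$\int\chi(t)t^{m\alpha-1}dt=1$, and define the compactly supported distribution
$\ell(F):=\langle T,F(y'/\tr y')\chi(\tr y')\rangle$. If $F$ is a homogeneous
polynomial of degree $k$, then the image of $FT$ under the trace has a Laplace
transform of the form $c\lambda^{-m\alpha-k}$. So this image is a multiple of
$t^{m\alpha+k-1}dt$ on $]0,\infty[$, and testing with $t^{-k}\chi(t)$ shows that
the factor is $\ell(F)$. In particular $\ell(1)=1/\Gamma(m\alpha)>0$.

We sum this over the Taylor series of $F(y')=\Delta(S'-y')^\theta$. Near $0$,
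the image of $FT$ then has the density $t^{m\alpha-1}\ell(F(t\,\cdot))$ on
$t>0$. For $t\to0$, $\ell(F(t\,\cdot))$ tends to $\Delta(S')^\theta\ell(1)>0$
uniformly on $\mathcal K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-gaps}]
Suppose that $p$ is admissible. Let $g\in C_c^\infty(\Pi_q^\circ)$ and
$\psi\in C_c^\infty(\R)$ be nonnegative. The function
\[
\Psi(x,y):=\bigl\langle R^q_\alpha(dy'),\,
g(x+y+y')\,\psi(\tr(y+y'))\bigr\rangle
\]
is continuous and compactly supported on $\Pi_q\times\Pi_q$.

\emph{Step 1: a consequence of admissibility.}
Conjugation with the unitary matrix
$2^{-1/2}\bigl(\begin{smallmatrix}I&I\\ iI&-iI\end{smallmatrix}\bigr)$ preserves
$R^{2q}_p$. It takes
$\bigl(\begin{smallmatrix}r^2&rws\\(rws)^*&s^2\end{smallmatrix}\bigr)$ to
$\bigl(\begin{smallmatrix}x&z\\ z^*&y\end{smallmatrix}\bigr)$, where
\begin{gather*}
x+y=r^2+s^2,\qquad 2z=r^2-s^2-i(rws+(rws)^*),\\
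\tr y=\tfrac12\tr(r^2+s^2)+\Im\tr(rws).
\end{gather*}
Let $\chi\ge0$ be a test function supported in the invertible matrices close to
$0$. On the support of $g(x+y)\psi(\tr y)\chi(z)$ we have $r,s>0$, and for fixed
$r,s$ this product is a nonnegative smooth function of $\Theta_{r,s}(w)$. By
\eqref{polar}, $R_p^{2q}$ is nonnegative on it. If $z$ is invertible and the
block matrix lies in $\Pi_{2q}$, then $x>0$, so we may also evaluate with
\eqref{schur}. Letting $\chi$ concentrate at $\sqrt\varepsilon B^*$, we obtain
\begin{equation}\label{step1}
\int_{\Pi_q^\circ}\Psi(x,\varepsilon Bx^{-1}B^*)\,\Delta(x)^{\alpha-q}\,dx\ge0
\end{equation}
for all $B\in U_q$ and all small $\varepsilon>0$.

\emph{Step 2: the limit $\varepsilon\to0$.}
Write $x=u\diag(x_1,\dots,x_q)u^*$ with $x_1<\dots<x_q$ and
$u=(v,v_\perp)\in U_q$, where $v\in M_{q,j}$. Substitute
$x_i=\varepsilon/\eta_i$ for $i\le j$. By Weyl's integration formula,
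$\Delta(x)^{\alpha-q}dx$ becomes a positive constant times
$\varepsilon^{j(\alpha-n)}$ times
\[
\prod_{i\le j}\eta_i^{-\theta}\prod_{k>j}x_k^\theta\;
V(\eta)^2\,V(x_{j+1},\dots,x_q)^2
\prod_{i\le j<k}\Bigl(1-\frac{\varepsilon}{\eta_ix_k}\Bigr)_+^2
d\eta\,dx_{j+1}\cdots dx_q\,du,
\]
where $V$ is the Vandermonde determinant. Wherever the integrand of
\eqref{step1} is nonzero, the $\eta_i$ and $x_k$ are bounded independently of
$\varepsilon$. As $\theta<1$, dominated convergence and Weyl's formula on
$\Pi_j$ and $\Pi_n$ yield
\[
\int_{U_q}\int_{\Pi_n}\int_{\Pi_j}
\Psi(v_\perp x_0v_\perp^*,\,Bv\eta v^*B^*)\,
\Delta(\eta)^{-\theta}\Delta(x_0)^\theta\,d\eta\,dx_0\,du\ge0 .
\]
Since $n-\alpha=j-\theta>j-1$, the measure $\Delta(\eta)^{-\theta}d\eta$ is a
positive multiple of $R^j_{n-\alpha}$. Thus
\begin{equation}\label{step2}
\mathcal I:=\int_{U_q}\int_{\Pi_n}\bigl\langle T^q_{\alpha,Bv}(dy),\,
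g(v_\perp x_0v_\perp^*+y)\,\psi(\tr y)\bigr\rangle\,
\Delta(x_0)^\theta\,dx_0\,du\ge0 .
\end{equation}

\emph{Step 3: localization.}
Choose $B\in U_q$ with $B(\C^j\times\{0\})\subset\{0\}\times\C^n$, which is
possible as $n\ge j$. Put $S_0:=\diag(I_j,2I_n)$. For $u\in U_q$ and $S>0$, let
$(S_1,z,S')$ be the coordinates \eqref{blocks} of $u^*Su$ with $k=j$. Let $b'$
belong to these coordinates and to $b:=u^*Bv$ as in Lemma \ref{split}, and set
\[
t(u,S):=\tr S_1+\tr(z^*S_1^{-1}z).
\]
We have $t(u,S_0)\ge\tr(v^*S_0v)\ge j$, and $t(u,S_0)=j$ holds exactly for
$u\in U_j\times U_n$. For such $u$ and $S=S_0$ we have $z=0$, $b_1=0$ and
$S'=2I_n$, so that $b'$ has rank $j$.

Fix a compact neighborhood $\mathcal N$ of $(U_j\times U_n)\times\{S_0\}$ in
$U_q\times\Pi_q^\circ$ on which $b'$ has rank $j$. Take $\delta_0$ from Lemma
\ref{vertex} for the values of $S'$ on $\mathcal N$, and smaller than all their
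eigenvalues. By compactness there is $\delta>0$ such that
\[
\|S-S_0\|\le\delta,\ \ t(u,S)\le j+\delta\quad\Longrightarrow\quad
(u,S)\in\mathcal N^\circ,\ \ t(u,S)>j+\delta-\delta_0 .
\]
Let $g$ and $\psi$ be supported within distance $\delta$ of $S_0$ and $j$
respectively, with $g(S_0)>0$ and $\psi(j)>0$.

In \eqref{step2} put $S:=v_\perp x_0v_\perp^*+y$. Then $u^*yu$ has the
coordinates $(S_1,z,y')$ with $y'=S'-x_0$, and $\tr y=t(u,S)+\tr y'$. As
$y'\ge0$ on the support of the distribution, only points with
$(u,S)\in\mathcal N^\circ$ and $\tr y'<\delta_0$ contribute. We apply Lemma
\ref{split} and replace the variable $x_0$ by $S'$. This gives
\begin{align*}
\mathcal I=\frac1{\pi^{jn}\Gamma_j(\alpha)}\int_{\mathcal N}
&\bigl\langle T^n_{\alpha-j,b'}(dy'),\,
\Delta(S'-y')^\theta\,\psi(t(u,S)+\tr y')\bigr\rangle\\
&\cdot g(S)\,\Delta(S_1)^{\alpha-q}\,dS\,du .
\end{align*}
By Lemma \ref{vertex} the integrand is nonnegative, and it is positive near
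$(I_q,S_0)$. Now \eqref{sign} implies $\mathcal I<0$, which contradicts
\eqref{step2}.
\end{proof}

\section{Bessel convolutions on matrix cones}

The continued Bessel convolution is given by the images of the $\mu^p_{r,s}$
under the projection onto $\He_q$. The fibers are now solution sets of Riccati
inequalities, and we can integrate over them much more efficiently. Two known
tools are needed.

\begin{ball}\label{ball}
Let $l\le k$. The holomorphic polynomials on $M_{l,k}$ split into irreducible
$U_l\times U_k$-modules $\mathcal P_{\bf m}$, indexed by the partitions with at
most $l$ parts. Let $(e_{{\bf m},i})_i$ be an orthonormal basis of
$\mathcal P_{\bf m}$ for the Fischer norm $\|\cdot\|$. By Faraut and Kor\'anyi
\cite[Section 3]{FK1},
\[
\Delta(I_k-w^*w)^{-\alpha}=\sum_{{\bf m},i}(\alpha)_{\bf m}|e_{{\bf m},i}(w)|^2,
\qquad
\int|h|^2\,d\beta_\gamma^{l,k}=
\sum_{\bf n}\frac{\|h_{\bf n}\|^2}{(\gamma)_{\bf n}}
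\]
for $w^*w<I_k$, $\gamma>l+k-1$, and entire functions $h=\sum h_{\bf n}$ with
$h_{\bf n}\in\mathcal P_{\bf n}$.
\end{ball}

\begin{expconvex}\label{expconvex}
Let $\mathcal M$ be the set of real functions $G$ on $]q,\infty[$ for which the
kernel $G((\alpha+\alpha')/2)$ is positive semidefinite. This set is closed
under products, pointwise limits, and integration against positive measures. It
contains $u^\alpha$ for all $u>0$. By Euler's integral it therefore contains
$\Gamma_l(\alpha)(\alpha)_{\bf m}$, and by
$(2\alpha+c)^{-1}=\int_0^1u^{2\alpha+c-1}du$ it contains
$1/(2\alpha)_{\bf m}$, for $l\le q$ and partitions with at most $l$ parts.
Conversely, by the Bernstein--Widder theorem \cite[Theorem VI.21]{Wi}, each
analytic $G\in\mathcal M$ has the form $\int u^\alpha d\nu(u)$ with a positive
measure $\nu$ on $]0,\infty[$.
\end{expconvex}

\begin{proposition}\label{inM}
Let $q=l+k$ with $1\le l\le k$. For $r,s\in\Pi_q$ and smooth $F\ge0$ on $\He_q$,
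the function
\[
G(\alpha):=\frac{\Gamma_l(\alpha)\Gamma_l(2\alpha)\Gamma_k(2\alpha)}
{\Gamma_q(q+\alpha)}\;\beta_{q+\alpha}\bigl(F(rws+(rws)^*)\bigr)
\]
belongs to $\mathcal M$.
\end{proposition}

\begin{proof}
By continuity we may assume $r,s>0$. Write $s^{-1}rw=N+iT$ with $N,T\in\He_q$,
and put $S:=s^{-1}r^2s^{-1}$. Then $rws+(rws)^*=2sNs$, and
\[
s^{-1}r(I_q-ww^*)rs^{-1}=S-(T+iN)^*(T+iN)=:\mathcal R(T).
\]
By \eqref{kappa}, the density of $N$ under $\beta_{q+\alpha}$ is
$c\,\Gamma_q(q+\alpha)\Delta(S)^{-\alpha}K_\alpha(N)$, where $c>0$ depends only
on $q$ and
\[
K_\alpha(N):=\frac1{\Gamma_q(\alpha)}\int_{\mathcal R(T)>0}
\Delta(\mathcal R(T))^{\alpha-q}\,dT .
\]
It suffices to show that
$\Gamma_l(\alpha)\Gamma_l(2\alpha)\Gamma_k(2\alpha)K_\alpha(N)$ lies in
$\mathcal M$ for almost all $N$. We may assume that $\mathcal R(T)>0$ for some
$T$. We may also assume that the polynomial $\Delta(t^2I_q+2tN+S)$ has simple
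zeros. Indeed, its discriminant is a polynomial in $N$ which is nonzero for
generic $N$ commuting with $S$.

For real $t$ we have
\[
t^2I_q+2tN+S=(T+iN+itI_q)^*(T+iN+itI_q)+\mathcal R(T)>0 .
\]
By the spectral factorization theorem for positive definite monic matrix
polynomials \cite[Ch.~11, 12]{GLR}, the left side equals
$(A+itI_q)^*(A+itI_q)$ for a matrix $A$ whose eigenvalues $a_1,\dots,a_q$ have
positive real parts. By our assumption they are distinct. Comparing
coefficients, we find $A=T_0+iN$ with $T_0\in\He_q$, and $A^*A=S$. With
$D:=T_0-T$ this gives
\[
\mathcal R(T)=A^*D+DA-D^2 .
\]

We linearize by inverting $D$, a classical device for Riccati equations
\cite{LR}. The operator $L(E):=AE+EA^*$ on $\He_q$ has the inverse
$Q\mapsto\int_0^\infty e^{-tA}Qe^{-tA^*}dt$. So $L^{-1}$ and its adjoint
$\Lambda$ preserve $\Pi_q^\circ$. If $\mathcal R(T)>0$, then
$D=\Lambda(\mathcal R(T)+D^2)>0$, and $\mathcal R(T)=DQD$ with $E:=D^{-1}$ and
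$Q:=L(E)-I_q$. Conversely, each $Q>0$ arises in this way from
$E=L^{-1}(I_q+Q)$. Since $dT=\Delta(E)^{-2q}dE$, we get
\begin{align}
|\det L|\,K_\alpha(N)
&=\int\Delta\bigl(L^{-1}(I_q+Q)\bigr)^{-2\alpha}R^q_\alpha(dQ)\notag\\
&=\int e^{-\tr\Lambda y}\,\Delta(\Lambda y)^{-\alpha}\,R^q_{2\alpha}(dy).
\label{doubling}
\end{align}
In the last step we wrote $\Delta^{-2\alpha}$ as the Laplace transform of
$R^q_{2\alpha}$ and used Fubini's theorem.

Let $A=C\diag(a_i)C^{-1}$ with $|\Delta(C)|=1$. The substitution
$y\mapsto C^*yC$ preserves $R^q_{2\alpha}$ and turns \eqref{doubling} into
\[
\int e^{-\tr(My)}\,\Delta(\tilde y)^{-\alpha}\,R^q_{2\alpha}(dy),\qquad
\tilde y:=\Bigl(\frac{y_{ii'}}{\bar a_i+a_{i'}}\Bigr)_{i,i'}>0,
\]
with some $M\in\He_q$. Let $(y_1,y_2,w)$ and $(\tilde y_1,\tilde y_2,\tilde w)$
be the coordinates \eqref{blocks} of $y$ and $\tilde y$ for the block sizes $l$
and $k$. For fixed $y_1,y_2$, the blocks $\tilde y_1,\tilde y_2$ are fixed, and
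$\tilde w$ is complex linear in $w$. Moreover $e^{-\tr(My)}=|h(w)|^2$ with an
entire function $h$ which does not depend on $\alpha$. Hence by \ref{ball},
\[
\int e^{-\tr(My)}\Delta(\tilde y)^{-\alpha}\,d\beta^{l,k}_{2\alpha}(w)
=\bigl(\Delta(\tilde y_1)\Delta(\tilde y_2)\bigr)^{-\alpha}
\sum_{\bf m,n}c_{\bf m,n}\frac{(\alpha)_{\bf m}}{(2\alpha)_{\bf n}}
\]
with coefficients $c_{\bf m,n}\ge0$ independent of $\alpha$. By \ref{expconvex},
this expression times $\Gamma_l(\alpha)$ lies in $\mathcal M$. According to
\eqref{polar}, it remains to integrate against
\[
\Gamma_l(2\alpha)\Gamma_k(2\alpha)\,R^l_{2\alpha}\otimes R^k_{2\alpha}
=\Delta(y_1)^{2\alpha-l}\Delta(y_2)^{2\alpha-k}\,dy_1\,dy_2 ,
\]
and this preserves $\mathcal M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-bessel}]
Take $l:=\lfloor(q+1)/3\rfloor$ and $k:=q-l$. Then $p_q-q=(k-1)/2\ge l-1$. So
the function $G$ of Proposition \ref{inM} is holomorphic for $\Re\alpha>p_q-q$,
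and its gamma factors are positive for real $\alpha>p_q-q$. By \ref{expconvex}
and Theorem \ref{landau}, $G(\alpha)=\int u^\alpha d\nu$ on this half plane with
$\nu\ge0$. Thus on $]p_q-q,\infty[$ either $G>0$ everywhere or $G=0$
everywhere.

It follows that the Bessel convolution of two point measures is positive for
$p>p_q$, and that its support does not depend on $p>p_q$. Positivity at $p_q$
follows by continuity. The hypergroup axioms and commutativity hold for
$p>2q-1$ by \cite{R}. They carry over to $p>p_q$ by the argument with moments
and supports in the proof of Theorem \ref{main-cone}.
\end{proof}

\section{Convolutions on Weyl chambers of type B}

We regard $\xi\in\Xi_q$ as a diagonal matrix and write $\sigma(r)\in\Xi_q$ for
the ordered spectrum of $r\in\Pi_q$. A function on $\He_q\times\R$ is called
invariant if it is unchanged under conjugation by $U_q$. For smooth invariant
$F$ and $\Re p>q-1$ put
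\[
\nu^p_{\xi,\eta}(F):=\int_{U_q}\mu^p_{\xi,u\eta u^*}(F)\,du .
\]
This expression is holomorphic in $p$.

We have $\varphi^p_{\lambda,\bf m}(\xi,c)=F^p_{\lambda,\bf m}(\xi^2,c)$ with the
smooth invariant function
\[
F^p_{\lambda,\bf m}(x,c):=e^{i\lambda c-|\lambda|\tr x/2}
\sum_{{\bf n}\subset{\bf m}}\binom{\bf m}{\bf n}
\frac{\Phi_{\bf n}(-|\lambda|x)}{(p)_{\bf n}} .
\]
Here the $\Phi_{\bf n}$ are the spherical polynomials, which form a basis of the
invariant polynomials on $\He_q$; see \cite{FK}. The product formula of
\cite[Section 3]{V} states that
\begin{equation}\label{prod}
\nu^p_{\xi,\eta}(F^p_{\lambda,\bf m})=
\varphi^p_{\lambda,\bf m}(\xi,0)\,\varphi^p_{\lambda,\bf m}(\eta,0)
\end{equation}
for $p>2q-1$. By the identity theorem, \eqref{prod} holds for $\Re p>q-1$.

\begin{proof}[Proof of Theorem \ref{main-chamber}]
(1) Since $\beta_p$ is invariant under $w\mapsto uwu^*$, the maps
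$(r,a)\mapsto(uru^*,a)$ form a compact group of automorphisms of
$(\Pi_q\times\R,*_{p,q})$. By \cite[Section 13]{J}, applied as in
\cite[Section 3]{V}, the orbit space $\Xi_q\times\R$ is a hypergroup with
\[
(\delta_{(\xi,a)}\circ_{p,q}\delta_{(\eta,b)})(f)=
\int_{U_q}\int f\bigl(\sigma(\sqrt x),a+b+c\bigr)\,
d\mu^p_{\xi,u\eta u^*}(x,c)\,du ,
\]
and the image of $\omega_{p,q}$ is a Haar measure. Weyl's integration formula
gives the stated density. The identity $\nu^p_{\xi,\eta}=\nu^p_{\eta,\xi}$ holds
for $p>2q-1$ by \cite[Theorem 1.2]{V}, and so for all $p>q-1$. This proves
commutativity. The $\varphi^p_{\lambda,\bf m}$ are bounded, they turn the
involution into complex conjugation, and they are multiplicative by
\eqref{prod}.

(2) Let $p>q-1$, $\xi=(1,\dots,1)$ and $\eta=(1,0,\dots,0)$. We first show that,
in either of the two situations to be excluded, $\nu^p_{\xi,\eta}$ is given on
invariant polynomials by a positive measure. For admissible $p$ this is clear.

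So suppose that some hypergroup has all $\varphi^p_{\lambda,\bf m}$ as
characters. Let $\rho$ be the image of its product
$\delta_{(\xi,0)}*\delta_{(\eta,0)}$ under $(\zeta,c)\mapsto(\zeta^2,c)$. By
\eqref{prod}, the compactly supported functionals $\rho$ and $\nu^p_{\xi,\eta}$
agree on $e^{i\lambda c-\lambda\tr x/2}F(x)$ for all $\lambda>0$ and all
invariant polynomials $F$. Inserting the power series of $e^{\lambda\tr x/2}$,
we see that they agree on $e^{i\lambda c}F(x)$. Expansion in $\lambda$ shows
that they agree on all invariant polynomials in $(x,c)$.

Let $y$ be the first column of $w$ and $(x,c)=\Theta_{\xi,\eta}(w)$. Then
\[
h:=\tfrac12(\tr x-q-1)=\Re y_1,\qquad c=-\Im y_1,\qquad
\Delta(x)=2+2h-\sum_{i\ge2}|y_i|^2 .
\]
So the invariant polynomial $F:=h^2+c^2+2+2h-\Delta(x)$ takes the value
$\|y\|^2$. As $\xi=I_q$, we have $\nu^p_{\xi,\eta}=\mu^p_{\xi,\eta}$ on
invariant functions. For integers $p>q$, $y$ consists of $q$ coordinates of a
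uniformly distributed unit vector in $\C^p$. Thus $\|y\|^2$ has the beta
distribution with parameters $q$ and $p-q$, and
\[
\nu^p_{\xi,\eta}\bigl((F-q/p)^2\bigr)=\frac{q(p-q)}{p^2(p+1)} .
\]
Both sides are rational in $p$, so this holds for all $p>q-1$. The left side is
nonnegative, which forces $p\ge q$.
\end{proof}

\section{Product formulas for Laguerre and Bessel functions}

Put $\tilde\varphi^p_{\bf m}(\xi):=\varphi^p_{1,\bf m}(\xi,0)$. Combining
\eqref{prod} with \eqref{repr}, we extend the product formula of
\cite[Section 4]{V}.

\begin{corollary}
Let $q\ge2$, $p>2q-2$ and $\xi,\eta\in\Xi_q$, and write $\eta_u:=u\eta u^*$. For
all partitions $\bf m$ we have $|\tilde\varphi^p_{\bf m}|\le1$ and
\begin{align*}
\tilde\varphi^p_{\bf m}(\xi)\,\tilde\varphi^p_{\bf m}(\eta)=c_{p,q}
\int_{U_q}\int_{B_q}&\tilde\varphi^p_{\bf m}\Bigl(\sigma\bigl(
\sqrt{\xi^2+\eta_u^2+\xi w\eta_u+\eta_uw^*\xi}\,\bigr)\Bigr)\\
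&\cdot e^{-i\Im\tr(\xi w\eta_u)}\,W_{\xi,\eta_u}(w)\,
\Delta(I_q-w^*w)^{p-2q}\,dw\,du .
\end{align*}
\end{corollary}

The bound holds because characters of a commutative hypergroup have supremum
norm $1$.

Finally let $J_k$ be the Bessel function of Dunkl type for the root system
$B_q$, with multiplicity $k_1$ on $\pm e_i$ and $k_2$ on $\pm e_i\pm e_j$. For
$k_2=1$, a positive product formula is given in \cite{R} for $k_1\ge q-1/2$, and
it is classical in the discrete set of geometric cases.

\begin{corollary}
Let $q\ge2$, $k_2=1$ and $k_1\ge\frac12+\frac12\lfloor2(q-1)/3\rfloor$. For all
$\xi,\eta\in\Xi_q$ there is a compactly supported probability measure
$\rho_{\xi,\eta}$ on $\Xi_q$ with
\[
J_k(\xi,z)\,J_k(\eta,z)=\int_{\Xi_q}J_k(\zeta,z)\,d\rho_{\xi,\eta}(\zeta)
\qquad(z\in\C^q).
\]
\end{corollary}

\begin{proof}
Put $p:=k_1+q-1/2\ge p_q$. By \cite[Section 4]{R},
$J_k(\xi,z)=F^p_z(\xi^2)$ with
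\[
F^p_z(x):=\sum_{\bf m}\frac{Z_{\bf m}(x/2)\,Z_{\bf m}(z^2/2)}
{(p)_{\bf m}\,|{\bf m}|!\,Z_{\bf m}(I_q)},
\]
and $\nu^p_{\xi,\eta}(F^p_z)=F^p_z(\xi^2)F^p_z(\eta^2)$ for $p>2q-1$. The series
is jointly holomorphic in $x$ and in $p$ with $\Re p>q-1$, so the identity
persists on this half plane. For $p\ge p_q$, Theorem \ref{main-bessel} shows
that $\nu^p_{\xi,\eta}$ acts on functions of $x$ alone as a compactly supported
probability measure on $\Pi_q$. Let $\rho_{\xi,\eta}$ be its image under
$x\mapsto\sigma(\sqrt x)$.
\end{proof}

\end{document}
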